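\documentclass[11pt,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\allowdisplaybreaks

\title{Boson Stars with a Single Killing Vector in $D=3$:\\ Existence, the Extremal Endpoint, and a Sharp Mass Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that 2+1 dimensional anti-de Sitter (AdS) gravity with a massless complex scalar has, for every winding number $m\ge1$ and node number $n\ge0$, a connected family of rotating boson stars that runs from empty AdS to an extremal limit at finite central amplitude. This had been observed numerically for $m=1$, $n=0$. In the limit the exterior converges to an extremal BTZ black hole, while the interior converges to a separate, geodesically complete spacetime, so the endpoint is not a star enclosed by a horizon. For a scalar of any conformal dimension $\Delta>1$ we show that stars with $M\le J$ obey $\sqrt{J-M}+\Delta J/2m<1$, and that the endpoint mass obeys $M_0<2m/\Delta$. For every $\Delta>1$ and large $m$ we construct a complete branch, prove that its mass, angular momentum and angular velocity are monotonic, and find $M_0=2m/(\Delta+2n)+O(1)$. Both bounds are therefore asymptotically sharp.
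\end{abstract}

\maketitle

\section{Introduction}

Boson stars are regular solutions of Einstein's equations sourced by a localized complex scalar field with harmonic time dependence. In anti-de Sitter (AdS) space they are the nonlinear continuation of the normal modes, and they describe many-particle states of a dual conformal field theory. In three dimensions even rotating stars are governed by ordinary differential equations. Astefanesei and Radu \cite{AR} integrated these numerically for a massive field and found solutions only up to a maximal central amplitude.

After the perturbative work of \cite{SM}, Stotyn, Chanona and Mann \cite{SCM} numerically followed the nodeless massless family with unit winding. It ends at central amplitude $q_0\approx1.38$, where it appears to become an extremal black hole of mass $M_0\approx0.91$. Their method could not resolve the transition. They interpreted the endpoint as a smooth star inside a degenerate horizon, and asked whether massive fields behave in the same way. More recently, Dias, Sola Gil and Santos \cite{DSS} numerically mapped the stars and hairy black holes of a scalar with negative mass squared and double-trace boundary conditions, including the Dirichlet and Neumann limits.

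The analytic results we know of do not reach this regime. Existence is proved for asymptotically flat spherical stars in four dimensions \cite{BW} and for stars close to vacuum AdS backgrounds \cite{CDK}. In three dimensions there are exact rotating fluid stars \cite{GB}, and exact scalar solutions that are not asymptotically AdS \cite{Russo}. For regular data obeying the dominant energy condition, the known mass bound is $M\ge|J|-1$; see \cite{MRS} for a recent quasilocal version.

In the present paper we treat the problem analytically at large amplitude. For a massless field and all $m\ge1$, $n\ge0$, we prove that the central amplitude of the $n$-node stars is bounded, and that a connected family of them extends from AdS to angular velocity $\omega=1$ (Theorem \ref{thm:exist}). We then identify the geometry of this limit (Theorem \ref{thm:limit}). For any scalar mass above the Breitenlohner--Freedman bound we prove a stronger mass inequality (Theorem \ref{thm:bound}), which gives $M_0<1$ for the family of \cite{SCM}. Finally, for any such mass and large $m$, we construct a branch all the way to its extremal endpoint and compute its charges (Theorem \ref{thm:large}). This answers the question of \cite{SCM} about massive fields at large winding.

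We set the AdS length to one and use the conventions of \cite{SCM}, in which
\begin{equation}
ds^2=-fg\,dT^2+\frac{dr^2}{f}+r^2(d\phi-\Omega\,dT)^2. \label{eq:standard}
\end{equation}
The black hole of Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{BTZ} has $f=r^2-M+J^2/4r^2$, $g=1$ and $\Omega=J/2r^2$. It is extremal when $M=J>0$, and empty AdS has $M=-1$, $J=0$.

Section \ref{sec:setup} gives the field equations in a gauge that stays regular in the extremal limit. Section \ref{sec:bc} treats the boundary conditions and charges. Section \ref{sec:results} contains the theorems and their proofs, and section \ref{sec:discussion} discusses their meaning and what remains open.

\section{Setup}
\label{sec:setup}

The action is
\begin{equation}
S=\frac1{16\pi}\int d^3x\sqrt{-g}\left(R+2-2|\nabla\Phi|^2-2\mu^2|\Phi|^2\right),\qquad \mu^2=\Delta(\Delta-2),\quad\Delta>1.
\end{equation}
The massless case is $\Delta=2$. We work in the corotating frame and in Cl\'ement's radial gauge \cite{Clement},
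\begin{equation}
ds^2=A\,dt^2+2B\,dt\,d\chi+C\,d\chi^2+\frac{dx^2}{4V},\qquad V=B^2-AC,\qquad \Phi=\Pi\,e^{im\chi}. \label{eq:metric}
\end{equation}
Here $\chi$ has period $2\pi$, $m\geq1$ is an integer, and $A,B,C,\Pi$ are real functions of $x$. The single Killing vector of the full solution is $\partial_t$. A prime denotes $d/dx$.

If $\lambda$ is the $(t,\chi)$ block of the metric, the corresponding block of $R^a{}_b$ is $-2(V\lambda^{-1}\lambda')'$, and $G^x{}_x=-\det\lambda'$. With $\E=4V^2\Pi'^2+m^2A\Pi^2$, the field equations become
\begin{gather}
4(V\Pi')'+\Big(\frac{m^2A}{V}-\mu^2\Big)\Pi=0,\qquad A''=-\frac{\E A}{V^2}, \label{eq:PiA}\\
B''=-\frac{\E B}{V^2},\qquad C''=-\frac{\E C}{V^2}-\frac{m^2\Pi^2}{V}=-4C\Pi'^2-\frac{m^2B^2\Pi^2}{V^2}, \label{eq:BC}\\
B'^2-A'C'=1+\frac{\E}{V}-\mu^2\Pi^2. \label{eq:constraint}
\end{gather}
They imply
\begin{gather}
V''=2-2\mu^2\Pi^2+\frac{m^2A\Pi^2}{V}, \label{eq:V}\\
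\E'=m^2A'\Pi^2+\mu^2V(\Pi^2)'. \label{eq:E}
\end{gather}
Equations (\ref{eq:PiA}) and (\ref{eq:V}) close on $(\Pi,A,V)$. We call them the \emph{reduced system}.

We will also use the three Wronskians
\begin{equation}
k=BA'-AB',\qquad j=2(CB'-BC'),\qquad w=CA'-AC',
\end{equation}
which satisfy
\begin{equation}
k'=0,\qquad j'=\frac{2m^2B\Pi^2}{V},\qquad w'=\frac{m^2A\Pi^2}{V},\qquad kC'=B'w-\tfrac12A'j. \label{eq:wr}
\end{equation}
Finally, in the coordinate $s$ defined by $ds/dx=m/2V$,
\begin{equation}
\Pi_{ss}+\Big(A-\frac{\mu^2V}{m^2}\Big)\Pi=0,\qquad (\ln V)_{ss}=\frac{8V}{m^2}(1-\mu^2\Pi^2)+4A\Pi^2, \label{eq:s}
\end{equation}
and $\E=m^2(\Pi_s^2+A\Pi^2)$.

\section{Boundary Conditions}
\label{sec:bc}

\subsection{Boundary Conditions at the Origin}

We place the centre at $x=0$ and let $t$ be proper time there. Smoothness and (\ref{eq:constraint}) require
\begin{equation}
\begin{gathered}
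A=-1+(k^2-1)x+O(x^2),\qquad B=kx+O(x^2),\qquad C=x+O(x^2),\\
\Pi=q\psi,\qquad \psi=x^{m/2}\big(1+O(x)\big).
\end{gathered}\label{eq:origin}
\end{equation}
By reversing $t$ and $\Phi$ if necessary, we take $k,q\ge0$. For $m=1$, $q$ is the parameter $q_0$ of \cite{SCM}. The origin is a regular singular point. The usual iteration gives exactly one local solution for each $(q,k)$, with $A,B,C$ and $x^{-m/2}\psi$ analytic in $x$, and it depends continuously on the data and on the constants in the equations. At $q=0$, $\psi$ is a test field on AdS.

It is enough to solve the reduced system with $V=x+O(x^2)$ and then obtain $B$ and $C$ from the linear equations containing $\E$ in (\ref{eq:BC}). Indeed, let $Z=B^2-AC-V$ and let $Y$ be the left side of (\ref{eq:constraint}) minus the right side. Then $Z''=2Y-2\E Z/V^2$ and $Y'=-\E Z'/V^2$. The initial data vanish and $\E/V^2=O(x^{m-1})$, so $Y=Z=0$.

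By (\ref{eq:BC}), $C$ is concave while it is positive. It can therefore stay positive for all $x>0$ only if $C'\ge0$. We call a solution \emph{admissible} on $(0,X)$ if $V>0$ and $C'\ge0$ there. Since $(B/C)'=j/2C^2$ and $j'$ has the sign of $B$, an admissible solution has
\begin{equation}
B\ge kC,\qquad j\ge0,\qquad B'=(BC'+j/2)/C\ge0. \label{eq:signs}
\end{equation}

\subsection{Asymptotic Boundary Conditions}

We require admissibility on $(0,\infty)$ and the normalizable fall-off
\begin{equation}
A,B,C=O(x),\qquad V=x^2+O(x),\qquad \Pi=O(x^{-\Delta/2}),\qquad \Pi'=O(x^{-\Delta/2-1}). \label{eq:falloff}
\end{equation}
Then $A'',B'',C''=O(x^{-\Delta-1})$, so
\begin{equation}
(A,B,C)=(a,\omega,c)\,x+(a_0,b_0,c_0)+O(x^{1-\Delta}), \label{eq:expansion}
\end{equation}
and this expansion may be differentiated. We call such a solution with $q>0$ a \emph{boson star} if $c>0$, and a \emph{critical solution} if $c=0$.

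For a star, the coordinates $r^2=C$, $T=t/c$, $\phi=\chi+\omega T$ bring the metric to the form (\ref{eq:standard}), with
\begin{equation}
f=\frac{VC'^2}{C},\qquad g=\frac{c^2}{C'^2},\qquad \Omega=\omega-\frac{cB}{C},\qquad \Phi=\Pi e^{im(\phi-\omega T)}. \label{eq:dictionary}
\end{equation}
Thus $\omega$ is the angular velocity and $c$ is the lapse at the centre. Matching to $f=r^2-M+o(1)$ and $\Omega\sim J/2r^2$ gives
\begin{equation}
J=j(\infty)=2(\omega c_0-cb_0),\qquad M=2c_0-c\,(2\omega b_0-ca_0-ac_0). \label{eq:charges}
\end{equation}
The limits of (\ref{eq:constraint}) and (\ref{eq:wr}) give the first two of the relations
\begin{equation}
\omega^2-1=ac,\qquad kc=\omega\,w(\infty)-\tfrac12aJ,\qquad kc^2=\omega(J-M)+\tfrac12(\omega-1)^2J. \label{eq:identities}
\end{equation}
The third follows from the first, (\ref{eq:charges}) and $k=ab_0-\omega a_0$. We use (\ref{eq:charges}) to define $M$ and $J$ for critical solutions too. These have $\omega=1$ and $M=J=2r_0^2\equiv M_0$, where $r_0^2=C(\infty)>0$.

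\section{Results}
\label{sec:results}

We take $\mu=0$ in the first two subsections and allow any $\Delta>1$ in the other three.

\subsection{Estimates Specific to the Massless Field}

Since $\psi_{ss}=-A\psi$, both $\psi$ and $\psi_s$ are positive up to the first zero of $A$. On that interval, $A''=|A|\E/V^2$ and $\E=m^2\int_0^x\Pi^2A'dx$ form a Volterra equation for $A'$ with a nonnegative kernel. If $k\le1$, it gives $A'\le0$, so $A$ stays negative and $\psi$ cannot decay. We therefore assume $k>1$, in which case it gives $A'\ge k^2-1$ and $A''\geq0$ while $A<0$. Put
\begin{equation}
\kappa=e^{1/m}(k^2-1).
\end{equation}

\begin{lemma}\label{lem:apriori}
Let the solution be admissible on $(0,X)$. Then the following hold there.

(a) $\E\ge0$, $0<A'\le\kappa$, $B'\ge1$ and $V'\ge2x$.

(b) $A$ has at most one zero $x_1$, and it has one if $X>1/(k^2-1)$. Moreover $x_1\ge1/\kappa$, and $\psi^2+\psi_s^2/A$ is nonincreasing for $x>x_1$.

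(c) If $X=\infty$, then $mq^2\le e^m(\kappa+1)^m$. If $X<\infty$, the solution extends past $X$.
\end{lemma}

\begin{proof}
Because $(A/B)'=k/B^2>0$, $A$ has at most one zero. Where $A\ge0$, (\ref{eq:signs}) gives $A'=(k+AB')/B>0$. So $A'>0$ everywhere, $\E\ge0$ by (\ref{eq:E}), and $B'\ge1$ by (\ref{eq:constraint}). The Wronskian $w=CA'-AC'$ is positive where $A\le0$ and nondecreasing afterwards. Equations (\ref{eq:V}) and (\ref{eq:wr}) give $V'=2x+w\ge2x$.

Now consider the region $A\le0$. There $w\le1$, so $V\le x+x^2$. Also $\E\ge0$ and $|A|\le1$ give $\Pi_s\ge|A|\Pi$. Integrating $C''\le-m^2\Pi^2/V$ and using $C'\ge0$ gives $2m\int\Pi^2ds\le1$, where integrals start at the origin. Since $A'$ and $V$ are nondecreasing, $\E\le2mA'V\int\Pi^2ds$. Since $|A|$ is decreasing,
\begin{equation}
(\ln A')_s=\frac{2|A|\E}{mVA'}\le4\int|A|\Pi^2ds\le4\int\Pi\Pi_s\,ds=2\Pi^2.
\end{equation}
One more integration gives $A'\le\kappa$. This persists beyond $x_1$, where $A$ is concave, and (a) follows. The bounds on $A'$ and the identity $(\psi^2+\psi_s^2/A)_s=-A_s\psi_s^2/A^2$ give (b).

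For $q>0$ and $x\le1/\kappa$ we have
\begin{equation}
\frac{\Pi'}{\Pi}\ge\frac{m(1-\kappa x)}{2x(1+x)}\ge\frac{m}{2x}-\frac{m(\kappa+1)}2,
\end{equation}
so $\Pi^2\ge q^2e^{-m}(\kappa+1)^{-m}$ at $x=1/(\kappa+1)$. On the other hand, $\Pi_{ss}\le\Pi$ gives $\Pi_s\le\Pi$ before $x_1$, and hence $\Pi^2\le2\int\Pi^2ds\le1/m$. This bounds $q$. Finally, $V\ge x^2$ and $|A|\le1+\kappa x$. The equations for $\Pi$, and then for $B$ and $C$, thus have bounded coefficients near any finite $X$.
\end{proof}

Let $\mathcal A$ be the set of $(q,k)\in[0,\infty)\times(1,\infty)$ whose solutions are admissible on $(0,\infty)$. It is relatively closed, by continuous dependence and Lemma \ref{lem:apriori}(c).

\begin{lemma}\label{lem:tail}
(a) The limits $F,a,\omega,c$ of $\psi,A',B',C'$ at infinity exist and are continuous on $\mathcal A$, and $a>0$. The subset of $\mathcal A$ where $c>0$ is open in $[0,\infty)\times(1,\infty)$.

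(b) If $F=0$, then $\kappa\ge2/m$ and all positive zeros of $\psi$ lie in $[1/\kappa,\kappa m^2/4]$. Moreover (\ref{eq:falloff}) holds with locally uniform constants.
\end{lemma}

\begin{proof}
Fix a point of $\mathcal A$ and $X_0>1/(k^2-1)$. For nearby data, Lemma \ref{lem:apriori}(b) bounds $\psi^2+\psi_s^2/A$ uniformly for $x\ge X_0$, as long as the solution stays admissible. Hence $\psi'=O(x^{-3/2})$ and $\E=O(x)$. Since $B$ and $C$ are concave, they are $O(x)$, and so $A'',B'',C''=O(x^{-2})$ uniformly. This gives the limits and their continuity. It also gives openness: if $c>0$, nearby solutions have $C'>c/2$ up to any fixed large $X$, and $C'$ drops by only $O(1/X)$ afterwards. Beyond $x_1$ we have $A'\ge A/B$, which is positive and increasing, so $a>0$.

For (b), put $\sigma=s(\infty)-s\le m/2x$. Beyond $x_1$ we have $0<A\le\kappa m/2\sigma$. As $\psi$ vanishes at both ends, it has a critical point, and every critical point $\sigma_*$ lies beyond $x_1$. Integrating $\psi_{\sigma\sigma}=-A\psi$ twice gives
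\begin{equation}
\sup_{\sigma\le\sigma_*}|\psi|\le\int_0^{\sigma_*}\sigma A|\psi|\,d\sigma\le\frac{\kappa m\sigma_*}2\sup_{\sigma\le\sigma_*}|\psi|.
\end{equation}
Hence $\sigma_*\ge2/\kappa m$, and all critical points lie in $1/\kappa\le x\le\kappa m^2/4$. In particular $\kappa\ge2/m$. Every positive zero lies between two critical points.

Lastly, $w=O(\ln x)$ gives $V\sim x^2$ and $\sigma\sim m/2x$. Then $\psi=O(\sigma^{1/2})$, so $\psi_{\sigma\sigma}$ is integrable at $\sigma=0$. Thus $\psi_\sigma$ is bounded and $\psi=O(\sigma)$. Now $w$ converges, and (\ref{eq:falloff}) follows.
\end{proof}

\subsection{Existence up to the Endpoint}

Let $\mathcal S_n$ be the subset of $\mathcal A$ on which $F=0$ and $\psi$ has $n$ positive zeros. Its points with $q>0$ are exactly the $n$-node stars and critical solutions. At $q=0$ we have $V=x+x^2$, $A=-1+(k^2-1)x$ and $c=1$. With $y=x/(1+x)$ and $\alpha_\pm=m(1\pm k)/2$,
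\begin{equation}
\psi=y^{m/2}\,{}_2F_1(\alpha_+,\alpha_-;m+1;y),\qquad F(0,k)=\frac{m!}{\Gamma(1+\alpha_+)\Gamma(1+\alpha_-)}.
\end{equation}
So $\mathcal S_n$ meets $q=0$ only at the normal mode $\omega=k=k_n\equiv1+2(n+1)/m$, and $F(0,k)$ changes sign there.

\begin{theorem}\label{thm:exist}
Let $\mu=0$, $m\ge1$ and $n\ge0$.

(i) $\mathcal S_n$ is compact. In particular $q$, $M$, $J$ and $\omega$ are bounded over all $n$-node stars. Every star has $\omega>1$.

(ii) The component of $\mathcal S_n\cap\{c>0\}$ that contains the normal mode has a critical solution in its closure. It contains a star for every $\omega$ with $1<\omega<1+2(n+1)/m$.
\end{theorem}

\begin{proof}
(i) The zeros of $\psi$ are simple, and by Lemma \ref{lem:tail}(b) they cannot escape to either end. The node number is therefore locally constant on $\{F=0\}$, and $\mathcal S_n$ is open and closed in that set. The same lemma keeps $k$ away from 1, and Lemma \ref{lem:apriori}(c) bounds $q$ in terms of $k$. It remains to bound $k$.

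Suppose $k\to\infty$ along a sequence in $\mathcal S_n$. Rescale the reduced system by $x\to k^2x$ and $V\to k^2V$. This leaves $s$ and (\ref{eq:PiA}) unchanged. It replaces the constant 2 in (\ref{eq:V}) by $2/k^2$, the slope $A'(0)$ by $1-k^{-2}$, and $q$ by $qk^{-m}$, which is bounded by Lemma \ref{lem:apriori}(c). A subsequence therefore converges to a solution of
\begin{equation}
\psi_{ss}=-A\psi,\qquad (\ln V)_{ss}=4\bar q^{\,2}A\psi^2 \label{eq:flat}
\end{equation}
with some $\bar q\ge0$. In this limit $V$ is nondecreasing and $0\le A'\le e^{1/m}$, so the solution exists for all $x$. Also $A'\ge1$ while $A<0$, so $A$ eventually exceeds a positive constant.

The limit $\psi$ has at most $n$ zeros, so we may take it to be eventually positive. By Sturm comparison $s_\infty=s(\infty)$ is finite. Then $\psi$ is bounded, being positive and concave in $s$ near $s_\infty$, and Taylor's formula gives $\int^{s_\infty}(s_\infty-s)A\psi\,ds<\infty$. Integrating the second equation in (\ref{eq:flat}) twice now shows that $V$ is bounded. But then $s_\infty=\int^\infty m\,dx/2V$ is infinite, a contradiction.

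Thus $\mathcal S_n$ is compact. The charges are continuous on it because (\ref{eq:falloff}) is uniform. Since $a>0$, (\ref{eq:identities}) shows that $\omega>1$ exactly when $c>0$.

(ii) We use a degree argument of the type introduced in \cite{Rabinowitz}. Let $\mathcal K_0$ be the component of $\mathcal S_n$ containing $(0,k_n)$, and suppose that $c>0$ on it. A component of a compact metric space is the intersection of the open-and-closed sets containing it. So there is an open-and-closed $\mathcal K\subset\mathcal S_n$ that contains $\mathcal K_0$ and on which $c>0$.

By Lemma \ref{lem:tail}(a), $\mathcal K$ has a bounded open neighbourhood $\mathcal O$ in $[0,\infty)\times(1,\infty)$ whose closure lies in $\{c>0\}$ and meets $\{F=0\}$ only in $\mathcal K$. The Brouwer degree of $F(q,\cdot)$ on the slice of $\mathcal O$ at fixed $q$ is then independent of $q$. It is $\pm1$ at $q=0$ and zero for large $q$, a contradiction.

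Hence $\mathcal K_0$ contains a critical solution. In a compact connected metric space, the closure of each component of a proper open subset meets the boundary of that subset \cite{Nadler}. Applied to $\mathcal K_0\cap\{c>0\}$, this gives the first claim. The second follows from the continuity of $\omega$.
\end{proof}

\subsection{The Extremal Limit}

By Theorem \ref{thm:exist} and Lemma \ref{lem:tail}, every sequence of massless $n$-node stars with $\omega\to1$ has a subsequence to which the next result applies.

\begin{theorem}\label{thm:limit}
Let the data $(q,k)$ of a sequence of stars converge to those of a critical solution of mass $M_0=2r_0^2$, with (\ref{eq:falloff}) holding uniformly.

(i) The central lapse $c$ tends to zero, $M$ and $J$ tend to $M_0$, $\omega-1=O(c)$, and $J-M=O(c^2)$.

(ii) On compact subsets of $r>r_0$, $\Pi\to0$ and $f,g,\Omega$ converge uniformly to those of the extremal BTZ black hole of mass $M_0$. The proper distance from the centre to any such $r$ is $\frac12\ln(1/c)+O(1)$.

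(iii) At fixed $(t,x,\chi)$ the stars converge to the critical solution. This spacetime is smooth and geodesically complete, and hence has no extension.
\end{theorem}

\begin{proof}
The coefficients in (\ref{eq:expansion}) converge by dominated convergence, so (i) follows from (\ref{eq:charges}) and (\ref{eq:identities}).

A fixed $r>r_0$ corresponds to $x=(r^2-r_0^2+o(1))/c\to\infty$. There $C'=c+O(x^{-\Delta})=c(1+o(1))$, $V\sim x^2$ and $B\sim x$. Then (\ref{eq:dictionary}) gives
\begin{equation}
f\to\frac{(r^2-r_0^2)^2}{r^2},\qquad g\to1,\qquad\Omega\to\frac{r_0^2}{r^2},
\end{equation}
and $\Pi=O(c^{\Delta/2})$. The proper distance is $\int dx/2\sqrt V$. This proves (ii).

The convergence in (iii) is continuous dependence on $(q,k)$. A geodesic with conserved momenta $p_t,p_\chi$ and squared norm $N$ obeys, in an affine parameter $\zeta$,
\begin{equation}
\Big(\frac{dx}{d\zeta}\Big)^2=4\big(NV+Cp_t^2-2Bp_tp_\chi+Ap_\chi^2\big),\qquad \frac{dt}{d\zeta}=\frac{Bp_\chi-Cp_t}{V}.
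\end{equation}
The first expression is $O(1+x^2)$, so $x$ stays bounded for finite $\zeta$. The second is then bounded, including at the origin, and the norm condition bounds the spatial velocity. The geodesic stays in a compact subset of the tangent bundle and can be continued.
\end{proof}

At large $x$ the critical solution takes the form
\begin{equation}
ds^2\simeq-\frac{x^2}{r_0^2}dt^2+\frac{dx^2}{4x^2}+r_0^2\Big(d\chi+\frac{x+b_0}{r_0^2}dt\Big)^2.
\end{equation}
This is the near-horizon geometry of extremal BTZ \cite{CH}, with $x\to\infty$ at its \emph{boundary}. The degenerate zero of $f$ seen in \cite{SCM} thus marks an infinitely long throat. The exterior limit has a horizon at $r_0$, whereas in the interior limit $r_0$ is an asymptotic end at which the lapse $\sqrt{V/C}$ diverges.

\subsection{A Bound on the Mass}

\begin{theorem}\label{thm:bound}
Let $\Delta>1$ and $m\ge1$. Every star with $M\le J$, and every critical solution, satisfies
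\begin{equation}
\sqrt{J-M}+\frac{\Delta J}{2m}<1, \label{eq:bound}
\end{equation}
and has $m\Pi^2<1$ everywhere. In particular $M_0<2m/\Delta$.
\end{theorem}

We use a superpotential, as in \cite{Boucher}, and complete squares in a way suggested by the Bogomol'nyi bound of three dimensional supergravity \cite{IT}.

\begin{proof}
Let a dot denote the derivative with respect to proper distance $\rho$, where $d\rho=dx/2\sqrt V$. Put $r=\sqrt C$ and $P=mB\Pi/\sqrt{VC}$. Equations (\ref{eq:BC}), (\ref{eq:constraint}) and (\ref{eq:wr}) give the Hamiltonian and momentum constraints
\begin{equation}
\frac{\ddot r}{r}=1-\frac{j^2}{4r^4}-\dot\Pi^2-P^2-\Big(\frac{m^2}{r^2}+\mu^2\Big)\Pi^2,\qquad \frac{dj}{d\rho}=4mr\Pi P.
\end{equation}
Define $W=1+\Delta\Pi^2$ and $u_\pm=\dot r/r\pm(W-j/2r^2)$. Using $\mu^2+2\Delta=\Delta^2$, the constraints become
\begin{equation}
\dot u_\pm+u_\pm(u_\pm\mp2W)=-S_\pm,\qquad S_\pm=(\dot\Pi\mp\Delta\Pi)^2+\Big(P\pm\frac{m\Pi}{r}\Big)^2+\Delta^2\Pi^4. \label{eq:riccati}
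\end{equation}
The product $r^2u_+u_-=\dot r^2-(rW-j/2r)^2$ equals 1 at the origin. Since $u_++u_-=2\dot r/r$, it obeys
\begin{equation}
\frac{d}{d\rho}(r^2u_+u_-)=-r^2(S_-u_++S_+u_-). \label{eq:product}
\end{equation}

We first show that $u_\pm>0$. By (\ref{eq:riccati}) the functions $I_\pm=u_\pm\exp\int(u_\pm\mp2W)d\rho$ are strictly decreasing, so it suffices that their limits at infinity are nonnegative.

For a star, $u_+=2+O(1/x)$, $u_-=O(1/x)$ and $r^2u_+u_-\to J-M$. The exponential factors in $I_+$ and $I_-$ are comparable to 1 and $x$ respectively. Both limits are therefore nonnegative when $M\le J$.

For a critical solution $C$ is bounded, so the last form of (\ref{eq:BC}) gives $C''=O(x^{-\Delta-2})$. Hence $\dot r$, $C-r_0^2$ and $j-2r_0^2$ are $O(x^{-\Delta})$, and so are $u_\pm$. The exponential factors are comparable to $x^{\mp1}$, so $I_\pm\to0$. Again $r^2u_+u_-\to J-M=0$.

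We may now set $\mathcal R=r\sqrt{u_+u_-}$ and $L_\pm=r^2(u_+\pm u_-)/2\mathcal R$. Then $L_+>0$, $L_+^2-L_-^2=r^2$, and (\ref{eq:product}) reads
\begin{equation}
-\dot{\mathcal R}=L_+\Big(\dot\Pi^2+P^2+\Delta^2\Pi^2+\frac{m^2\Pi^2}{r^2}+\Delta^2\Pi^4\Big)+2L_-\Big(\Delta\Pi\dot\Pi-\frac{m\Pi P}{r}\Big).
\end{equation}
Because $(\Delta L_--m)^2+(mL_-/r+\Delta r)^2=L_+^2(\Delta^2+m^2/r^2)$, this is equivalent to
\begin{align}
-\frac{d}{d\rho}\Big(\mathcal R+\frac{\Delta j}{2m}+m\Pi^2\Big)={}&L_+\Big(\dot\Pi+\frac{\Delta L_--m}{L_+}\Pi\Big)^2\nonumber\\
&+L_+\Big(P-\frac{mL_-+\Delta r^2}{rL_+}\Pi\Big)^2+\Delta^2L_+\Pi^4.
\end{align}
The quantity in parentheses on the left decreases strictly from 1 at the origin to $\sqrt{J-M}+\Delta J/2m$ at infinity. Each of its three terms is nonnegative, and both claims follow.
\end{proof}

\subsection{Large Winding Number}

When $m$ is large, $\Pi^2$ is of order $1/m$ along the whole branch. The reduced system then stays close to its linearization, and the strong gravitational effects enter through the linear equation for $C$.

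\begin{theorem}\label{thm:large}
Fix $\Delta>1$ and $n\ge0$, and let $h=\Delta+2n$. For all sufficiently large $m$ there is an analytic curve of $n$-node solutions, parameterized by $J\in[0,M_0]$. It starts at the AdS normal mode, consists of stars with $M<J$ for $0<J<M_0$, and ends at a critical solution to which Theorem \ref{thm:limit} applies. Along it $M$ strictly increases and $\omega$ strictly decreases. Uniformly on the curve,
\begin{equation}
\sqrt{J-M}=1-\frac{hJ}{2m}+O(m^{-1}),\qquad \omega-1=\frac hm\sqrt{J-M}\,\big(1+O(m^{-1})\big), \label{eq:eos}
\end{equation}
and $M_0=2m/h+O(1)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the equations.} Put $\delta=1/m$ and use $\sigma=s(\infty)-s\in(0,\infty)$, so that the centre is at $\sigma=\infty$. Write
\begin{equation}
\Pi=\sqrt\nu\,\Psi,\qquad H=mA',\qquad U=\frac V{m^2}=U_0e^\eta,\qquad U_0=\frac{\delta^2}{4\sinh^2\delta\sigma},
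\end{equation}
where $U_0$ is the value in empty AdS. Then $A=-1+2\int_\sigma^\infty UH$. By (\ref{eq:s}), the reduced system holds if, for some constant $\gamma$,
\begin{gather}
-\Psi_{\sigma\sigma}+(\mu^2U-A)\Psi=0, \label{eq:L1}\\
H=\gamma-2\nu\int_\sigma^\infty(\Psi_\sigma^2+A\Psi^2)\frac AU, \label{eq:L2}\\
\eta=\mathcal G\Big[1+\eta-e^\eta+\nu\Psi^2\Big(\mu^2e^\eta-\frac{A}{2U_0}\Big)\Big]. \label{eq:L3}
\end{gather}
Here $\mathcal G$ inverts $1-(8U_0)^{-1}\partial_\sigma^2$. Its kernel is $8\delta^{-1}\eta_1(\sigma_<)\eta_2(\sigma_>)U_0(\sigma')$, where $\sigma_<$ and $\sigma_>$ are the smaller and larger of $\sigma,\sigma'$, and $\eta_1=\delta\sigma\coth\delta\sigma-1$, $\eta_2=\coth\delta\sigma$. The kernel is positive, and direct integration gives $\mathcal G1=1$ and $\mathcal G\sigma=\sigma-\eta_1/\delta\le\sigma$.

Uniformly in $\sigma$ we have $U_0=1/4\sigma^2+O(\delta^2)$ and $\int_\sigma^\infty U_0=1/4\sigma+O(\delta)$. For $\eta=0$ and $H=\gamma=2h$, the operator in (\ref{eq:L1}) is therefore within $O(\delta)$ of the Coulomb operator
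\begin{equation}
\mathcal L=-\partial_\sigma^2+1+\frac{\mu^2}{4\sigma^2}-\frac h\sigma.
\end{equation}
Its kernel is spanned by the Laguerre function $\Psi_n\propto\sigma^{\Delta/2}e^{-\sigma}L_n^{(\Delta-1)}(2\sigma)$. We normalize $\int\Psi_n^2\,d\sigma/\sigma=1$, so that $\int\Psi_n^2\,d\sigma=h/2$, and add the condition $\int\Psi\Psi_n\,d\sigma/\sigma=1$ to the system.

\emph{Step 2: solving them.} We use the Banach spaces defined by $e^{\sigma/2}\Psi\in H^1_0(0,\infty)$, $H\in L^\infty$ and $\eta/\min(\sigma,1)\in L^\infty$, and regard (\ref{eq:L1}) as an equation in $e^{-\sigma/2}H^{-1}$. On bounded sets, and for $\delta\le1/4$,
\begin{equation}
|\Psi|^2\lesssim\min(\sigma,1)e^{-\sigma},\qquad |A|\lesssim1+\sigma^{-1},\qquad |U|\lesssim\sigma^{-2},\qquad |U|^{-1}\lesssim\sigma^2e^{\sigma/2}. \label{eq:weights}
\end{equation}
Together with Hardy's inequality and the bounds on $\mathcal G$, these show that the system defines a holomorphic map of $(\Psi,\gamma,H,\eta,\nu)$ that is bounded on bounded sets, uniformly in $\delta$. The point $(\Psi_n,2h,2h,0)$ solves it up to $O(\delta+|\nu|)$.

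At this point and $\nu=0$, the linearization is triangular. Equation (\ref{eq:L3}) determines the variation of $\eta$, and (\ref{eq:L2}) that of $H-\gamma$. Up to $O(\delta)$, the remaining block is
\begin{equation}
(\hat\Psi,\hat\gamma)\mapsto\Big(\mathcal L\hat\Psi-\frac{\hat\gamma\Psi_n}{2\sigma},\ \int\hat\Psi\Psi_n\frac{d\sigma}\sigma\Big). \label{eq:block}
\end{equation}
The operator $e^{\sigma/2}(\mathcal L+h/\sigma)e^{-\sigma/2}$ is coercive on $H_0^1$ by Hardy's inequality, since $\mu^2>-1$. Multiplication by $1/\sigma$ is compact from $H_0^1$ to $H^{-1}$. So $\mathcal L$ is Fredholm of index zero, and its range is the annihilator of $\Psi_n$. Hence (\ref{eq:block}) is invertible.

The full linearization thus has a uniformly bounded inverse. For small $\delta$ and $|\nu|$, the contraction principle gives a solution within $O(\delta+|\nu|)$ of the approximate one. It is holomorphic in $\nu$, real for real $\nu$, and reduces to AdS at $\nu=0$. Zero is the $(n+1)$th eigenvalue of $\mathcal L$, and it is simple and isolated. For real $\nu$ the operator in (\ref{eq:L1}) is a small form perturbation of $\mathcal L$, so $\Psi$ has $n$ nodes.

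\emph{Step 3: boundary conditions.} Let $\nu>0$ and $x=2m\int_\sigma^\infty U$. As $\sigma\to\infty$, $x$ is comparable to $e^{-2\delta\sigma}$, and (\ref{eq:L1}) gives $\Psi\propto e^{-\sigma}(1+O(x))$. The kernel of $\mathcal G$ gives $\eta_\sigma\to0$, so $V'=\coth\delta\sigma-m\eta_\sigma/2\to1$. Then (\ref{eq:V}) gives $V=x+O(x^2)$, and $A$ and $\Pi$ satisfy (\ref{eq:origin}) with $k^2=1+\delta\gamma$.

As $\sigma\to0$, $x\sim m/2\sigma$ and the potential in (\ref{eq:L1}) is $\mu^2/4\sigma^2+O(1/\sigma)$. Its solutions behave as $\sigma^{\Delta/2}$ or $\sigma^{1-\Delta/2}$, and only the first lies in $H^1_0$. With (\ref{eq:V}), this gives the fall-off (\ref{eq:falloff}) for $\Pi$, $A$ and $V$, uniformly in $\nu$.

\emph{Step 4: charges.} Set $\nu=\delta\tau$ with $|\tau|\le3/h$. The equation for $B$ reads
\begin{equation}
\frac Bm=2\int_\sigma^\infty UB',\qquad B'=k-2\nu\int_\sigma^\infty(\Psi_\sigma^2+A\Psi^2)\frac{B}{mU}.
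\end{equation}
By (\ref{eq:weights}) it gives $B'=1+O(\delta)$ uniformly. Thus $\omega=1+O(\delta)$, while $a=\delta H(0)=2h\delta+O(\delta^2)$. In particular $B$ and $C=(B^2-V)/A$ are $O(x)$. Integrating (\ref{eq:wr}) gives
\begin{align}
J&=4\tau\int B\Psi^2d\sigma=2m\tau\big(1+O(\delta)\big),\\
w(\infty)&=1+2\tau\int A\Psi^2d\sigma=1+h\tau+O(\delta).
\end{align}
The relations (\ref{eq:identities}) do not depend on the sign of $c$, and they now yield
\begin{equation}
c=1-h\tau+O(\delta),\qquad m(\omega-1)=hc\big(1+O(\delta)\big),\qquad J-M=c^2\big(1+O(\delta)\big).
\end{equation}
All error terms are holomorphic in $\tau$, so their derivatives are also $O(\delta)$ on $|\tau|\le2/h$. On $[0,2/h]$, therefore, $J$ and $M$ have positive derivatives, $c$ and $\omega$ have negative derivatives, and $c$ has a single zero $\tau_0=1/h+O(\delta)$. This gives (\ref{eq:eos}) and the value of $M_0$.

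It remains to check admissibility for $0<\tau\le\tau_0$. Since $B>0$ and $j>0$, the ratio $C/B$ decreases strictly to $c/\omega\ge0$. So $C>0$. Then $C$ is concave by (\ref{eq:BC}), and $C'\ge c\ge0$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have shown that the bounded central amplitude and the extremal endpoint found numerically in \cite{SCM} occur for a massless field at every winding and node number. At large winding the extremal endpoint also occurs for every $\Delta>1$. For $n=0$, (\ref{eq:eos}) shows that the coefficient $\Delta/2$ of $J/m$ in (\ref{eq:bound}) cannot be replaced by any larger number independent of $m$. The bound is close even at $m=1$, $\Delta=2$, where it gives $M_0<1$ against the numerical value $0.91$ of \cite{SCM}.

Theorem \ref{thm:limit} changes the interpretation of the endpoint. The region containing the star is complete by itself and cannot be attached to the BTZ exterior across a horizon, so the limit does not provide a nonsingular black hole. A similar splitting into two limits is known for rigidly rotating discs in four dimensions \cite{BaW} and for supersymmetric microstate geometries with a capped AdS$_2$ throat \cite{BHT}. The critical solutions are capped throats of this kind, supported by a single free scalar.

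The large winding result also has a holographic reading. With central charge $\mathfrak c$, a star has antiholomorphic weight $\bar h=\mathfrak c(1+M-J)/24$ and contains $\mathcal N=\mathfrak cJ/12m$ quanta. To leading order, (\ref{eq:eos}) becomes
\begin{equation}
\sqrt{1-24\bar h/\mathfrak c}=1-6\mathcal N(\Delta+2n)/\mathfrak c.
\end{equation}
This is the semiclassical form of the large spin addition rule for twists found with Virasoro methods \cite{FKW,Kusuki,CGMP}, applied to $\mathcal N$ quanta of weight $\Delta/2+n$. The branch ends when $\bar h$ reaches the black hole threshold $\mathfrak c/24$. Theorem \ref{thm:bound} says that, for stars below this threshold, the $n=0$ rule is a strict lower bound on $\bar h$ at every finite $m$.

Several questions remain. At small $m$ we have not proved that the family is a single curve or that its critical solution is unique, and the monotonicity seen in \cite{SCM} at $m=1$ is still a numerical result. For massive fields our existence proof needs $m$ to be large, since the estimates of Lemma \ref{lem:apriori} use $\mu=0$. We have also not addressed stability. Collapse of the same massless field can form an extremal BTZ black hole \cite{MRS}, and it would be interesting to know whether nearly critical stars lie close to that threshold.

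\begin{thebibliography}{99}
\bibitem{AR} D. Astefanesei and E. Radu, ``Rotating boson stars in 2+1 dimensions,'' arXiv:gr-qc/0310135.
\bibitem{SM} S. Stotyn and R. B. Mann, ``Another mass gap in the BTZ geometry?,'' arXiv:1203.0214.
\bibitem{SCM} S. Stotyn, M. Chanona and R. B. Mann, ``Numerical boson stars with a single Killing vector II: the $D=3$ case,'' arXiv:1309.2911.
\bibitem{DSS} \'O. J. C. Dias, D. Sola Gil and J. E. Santos, ``When AdS$_3$ grows hair: boson stars, black holes, and double-trace deformations,'' arXiv:2605.04145.
\bibitem{BW} P. Bizo\'n and A. Wasserman, ``On existence of mini-boson stars,'' arXiv:gr-qc/0002034.
\bibitem{CDK} P. T. Chru\'sciel, E. Delay, P. Klinger, A. Kriegl, P. W. Michor and A. Rainer, ``Non-singular spacetimes with a negative cosmological constant: V. Boson stars,'' arXiv:1708.02878.
\bibitem{GB} C. Gundlach and P. Bourg, ``Rigidly rotating perfect fluid stars in 2+1 dimensions,'' arXiv:2007.12164.
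\bibitem{Russo} J. G. Russo, ``Analytic solutions for boson stars in 2+1 dimensions,'' arXiv:2612.06418.
\bibitem{MRS} A. M. McSharry, H. S. Reall and J. E. Santos, ``The BTZ black hole, the Third Law and gravitational collapse,'' arXiv:2609.25218.
\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. \textbf{69}, 1849 (1992).
\bibitem{Clement} G. Cl\'ement, Class. Quantum Grav. \textbf{10}, L49 (1993).
\bibitem{Rabinowitz} J. Leray and J. Schauder, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51}, 45 (1934); P. H. Rabinowitz, J. Funct. Anal. \textbf{7}, 487 (1971).
\bibitem{Nadler} S. B. Nadler, \emph{Continuum Theory: An Introduction} (Dekker, 1992), Chapter V.
\bibitem{CH} O. Coussaert and M. Henneaux, ``Self-dual solutions of 2+1 Einstein gravity with a negative cosmological constant,'' arXiv:hep-th/9407181.
\bibitem{Boucher} W. Boucher, Nucl. Phys. B \textbf{242}, 282 (1984); P. K. Townsend, Phys. Lett. B \textbf{148}, 55 (1984).
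\bibitem{IT} J. M. Izquierdo and P. K. Townsend, Class. Quantum Grav. \textbf{12}, 895 (1995).
\bibitem{BaW} J. M. Bardeen and R. V. Wagoner, Astrophys. J. \textbf{167}, 359 (1971).
\bibitem{BHT} I. Bena, P. Heidmann and D. Turton, ``AdS$_2$ holography: mind the cap,'' arXiv:1806.02834.
\bibitem{FKW} A. L. Fitzpatrick, J. Kaplan and M. T. Walters, ``Universality of long-distance AdS physics from the CFT bootstrap,'' arXiv:1403.6829.
\bibitem{Kusuki} Y. Kusuki, ``Light cone bootstrap in general 2D CFTs and entanglement from light cone singularity,'' arXiv:1810.01335.
\bibitem{CGMP} S. Collier, Y. Gobeil, H. Maxfield and E. Perlmutter, ``Quantum Regge trajectories and the Virasoro analytic bootstrap,'' arXiv:1811.05710.
\end{thebibliography}

\end{document}
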